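\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbf B}
\newcommand{\DA}{{\rm A}}
\newcommand{\DB}{{\rm B}}
\newcommand{\DC}{{\rm C}}
\newcommand{\DD}{{\rm D}}
\newcommand{\DG}{{\rm G}}
\newcommand{\CX}{\mathcal{C}\mkern-1mu X}
\newcommand{\GX}{\mathcal{G}\mkern-1mu X}
\newcommand{\MX}{\mathcal{M}\mkern-1mu X}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mo}{M}
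\DeclareMathOperator{\No}{N}
\DeclareMathOperator{\NU}{N^1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Existence of maximal geometric quotients]{Existence of maximal geometric quotients of torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L30, 14E30; Secondary 14L24, 14M17, 14M25}

\begin{document}

\begin{abstract}
We prove that every torus action on a rational homogeneous variety has a maximal geometric quotient, that is, a geometric quotient with a rational contraction to every GIT quotient. We compute its Cox ring and show that its envelope is the Chow quotient. This was known for the maximal torus of a complete flag variety. The existence and the description of the Chow quotient hold on any $\Q$-factorial projective variety whose movable divisors are nef, and this hypothesis is optimal among toric varieties. For arbitrary Mori dream spaces we give a necessary and sufficient condition for existence.
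\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The action of a torus $H$ on a projective variety $X$ has finitely many GIT quotients, related by wall crossings (cf. \cite{DH,Th}). All of them are dominated by the normalized Chow quotient $\CX$ (cf. \cite{KSZ,BHK}), whose geometry is hard to describe even for small flag varieties (cf. \cite{BOS}). Since the work of Hu and Keel \cite{HK} it is known that, when the unstable locus is small, the variation of GIT can also be read from the Mori theory of a single quotient. For maximal tori, the codimension of the unstable locus was studied by Zhgoon \cite{Zh} on complete flag varieties, and by Serganova and Skorobogatov \cite[Proposition~2.4]{SS} on rational homogeneous varieties of Picard number one. Sepp\"anen and Tsanov \cite{ST} described the Mori theory of quotients of complete flag varieties by semisimple subgroups, for chambers without unstable divisors.

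Recently, Barban, Bianco and Sol\'a Conde \cite{BBS} defined a \emph{maximal geometric quotient} (\emph{MG quotient}) to be a $\Q$-factorial geometric GIT quotient $\MX$ admitting a rational contraction to every GIT quotient. Their main theorem concerns the maximal torus $H$ of a simple group $G$, not of type $\DA_1$ or $\DA_2$, acting on $X=G/B$. It says that $\MX$ exists, that it is a Mori dream space of Picard number $2\rk(H)$ with $\Cox(\MX)\simeq\Cox(X)$, and that $\CX$ is the \emph{envelope} $\Env(\MX)$, the normalized graph of the small $\Q$-factorial modifications of $\MX$. Their proof also rests on finding a chamber without unstable divisors. Such a chamber need not exist on other homogeneous varieties, for instance on quadrics.

Our first result removes all the restrictions on the group, the parabolic subgroup and the torus.

\begin{theorem}\label{thm:introRH}
Let $X$ be a rational homogeneous variety, and let $H$ be any torus acting faithfully on $X$. Then an MG quotient $\MX$ exists, it is a Mori dream space, and $\Env(\MX)\simeq\CX$. Moreover,
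\[
\rho_{\MX}=\rho_X+\rk(H)-\delta,\qquad \Cox(\MX)\simeq\Cox(X')[t_1,\dots,t_s],
\]
where $X'$ is obtained from $X$ by deleting some factors of the form $\P^n$, $Q^n$ or $\P(T_{\P^n})$, and $X',s,\delta$ are given explicitly in Theorem~\ref{thm:RH}. If $X$ has no factor of these forms, then $\delta=0$ and $\Cox(\MX)\simeq\Cox(X)$, for every $H$.
\end{theorem}

We also determine exactly when the two Cox rings are isomorphic. For the maximal torus of a simple group the isomorphism fails in five series, where $\MX$ is a projective space (cf. Corollary~\ref{cor:simple}).

The existence of $\MX$ turns out to depend on just one property of $X$, namely that its movable divisors are nef. In particular, no finite generation is needed. To state the general result, note that some prime divisors of $X$ induce nontrivial valuation rings of $\C(X)^H$, and that several of them may induce the same one. We call an effective invariant divisor \emph{thin} if, for each such ring, it omits at least one of the prime divisors inducing it. We write $(f)_\infty$ for the divisor of poles of $f$.

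\begin{theorem}\label{thm:intro}
Let $X$ be a normal $\Q$-factorial projective variety with a faithful action of a torus $H$.
\begin{enumerate}[leftmargin=22pt]
\item If every movable divisor on $X$ is nef, then an MG quotient $\MX$ exists. It has finitely many small $\Q$-factorial modifications, all of them geometric quotients of $X$, and $\Env(\MX)\simeq\CX$.
\item If $X$ is a Mori dream space, then an MG quotient exists if and only if $(f)_\infty+F$ is ample for some nonzero $f\in\C(X)^H$ and some thin divisor $F$. This always holds on a suitable small $\Q$-factorial modification of $X$.
\item If $X$ is toric, then MG quotients exist for all subtori of its big torus if and only if every movable divisor on $X$ is nef.
\end{enumerate}
\end{theorem}

The idea of the proof is to produce the linearization from the quotient side. We pull back a sufficiently ample divisor from a resolution of $\CX$. The result is movable on $X$, hence nef, and adding it to a polarization forces every divisor of every geometric quotient to appear in a single one. Our description of invariant divisors, in Section~\ref{sec:divisors}, follows Altmann and Hausen \cite{AH} and Hausen and S\"u\ss{} \cite{HS}. In the language of the latter (see also \cite{HHW}), the point is that a separation of the non-separated orbit space can be realized as a projective GIT quotient. Once this is known, the general relation between the two Cox rings is a form of \cite[Theorem~1.2]{HS}.

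Parts (1) and (2) of Theorem~\ref{thm:intro} are proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:introRH} in Section~\ref{sec:RH}. In Section~\ref{sec:toric} we prove part (3) and study Fano manifolds. These have MG quotients in dimension at most three, and whenever the isotropy groups are connected, but there are counterexamples in every dimension $n\geq4$. Finally, Section~\ref{sec:reductive} gives a version of the existence theorem for connected reductive groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All varieties are complex, and divisors have rational coefficients unless they represent classes in a class group. A divisor is \emph{movable} if the linear system of some positive multiple is nonempty and has no fixed components. We write $R(Y,A)$ for the section ring of a divisor $A$ on $Y$, and $\rho_Y$ for the Picard number. We abbreviate small $\Q$-factorial modification to SQM, and Mori dream space to MDS; both are projective and $\Q$-factorial by definition.

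As in \cite{BBS}, a \emph{rational contraction} is an SQM followed by a contraction, that is, by a surjective morphism with connected fibers onto a normal projective variety. A birational map \emph{extracts no divisors} if its inverse contracts none. If $Y$ has finitely many SQMs $Y_0=Y,\dots,Y_k$, its \emph{envelope} $\Env(Y)$ is the normalization of the closure of the image of $Y\dashrightarrow\prod_iY_i$.

We will use the following facts from \cite[Propositions~1.11 and 2.9]{HK}. A $\Q$-factorial projective variety is an MDS if and only if its class group and its Cox ring are finitely generated. For an effective divisor $A$ on an MDS $Y$, the map $Y\dashrightarrow\Proj R(Y,A)$ is a rational contraction. Moreover, by \cite[Theorem~1.1]{Ba}, a GIT quotient of an MDS by a reductive group has finitely generated Cox ring.

\subsection{Torus actions and GIT quotients}\label{ssec:GIT}

Until Section~\ref{sec:reductive} we work in the following situation.

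\begin{setup}\label{set:general}
Let $X$ be a normal $\Q$-factorial projective variety with a faithful action of a torus $H$ of rank $r$ and character lattice $\Mo(H)$. We set $K:=\C(X)^H$.
\end{setup}

An invariant open subset of $X$ has the form $H\times U$. Hence we may fix a homomorphism $u\mapsto\chi^u$ from $\Mo(H)$ to $\C(X)^*$, with $\chi^u$ semi-invariant of weight $u$. Every linearized line bundle has an invariant rational section, so we may describe linearizations by invariant divisors. For an invariant divisor $L$ we set
\begin{gather*}
\cA(L):=\bigoplus_{m\geq0}\cA(L)_m,\qquad \cA(L)_m:=\{f\in K^*\mid \dv f+mL\geq0\}\cup\{0\},\\
\bB(L):=\bigcap_{m>0}\ \bigcap_{0\neq f\in\cA(L)_m}\Supp(\dv f+mL).
\end{gather*}
The other linearizations of $L$ correspond to the divisors $L_u:=L+\dv\chi^u$, defined by linearity for $u\in\Mo(H)_\Q$. If $L$ is ample, its semistable locus is $X^\sst(L)=X\setminus\bB(L)$. When this is nonempty, $\GX(L):=\Proj\cA(L)$ is called a \emph{GIT quotient} of $X$. We say that $L$ is \emph{regular} if it is ample, $X^\sst(L)\neq\emptyset$, and all semistable points have finite isotropy.

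The first three facts below are standard (cf. \cite{DH,Th}), and the fourth is \cite[Corollary~2.6]{BHK}.
\begin{enumerate}[label=(G\arabic*),leftmargin=30pt]
\item\label{G1} Let $L$ be ample. For $x\in X$, the set $P_L(x):=\{u\mid x\in X^\sst(L_u)\}$ is a polytope in $\Mo(H)_\Q$ of dimension $\dim Hx$, whose faces are the polytopes of the orbits in $\overline{Hx}$. Only finitely many polytopes occur; we write $P_L(X)$ for that of a general point. Thus $L_u$ is regular for \emph{general} $u\in P_L(X)$, meaning outside finitely many hyperplanes. If $L$ is regular, then $\bB(L_u)=\bB(L)$ for small $u$.
\item\label{G2} The map $X^\sst(L)\to\GX(L)$ is a geometric quotient if and only if $L$ is regular. In this case a multiple of every invariant divisor on $X^\sst(L)$ descends to a Cartier divisor, and $L$ descends to an ample divisor. In particular $\GX(L)$ is $\Q$-factorial, and its function field is $K$.
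\item\label{G3} There are finitely many semistable loci of ample divisors. Every GIT quotient is a contraction of a geometric one.
\item\label{G4} The normalized Chow quotient $\CX$ is the \emph{limit quotient}, that is, the normalization of the closure of the image of $X$ in the product of all its GIT quotients.
\end{enumerate}

\begin{definition}[\cite{BBS}]
An \emph{MG quotient of $X$} is a quotient $\GX(L)$, with $L$ regular, such that the natural map $\GX(L)\dashrightarrow\GX(L')$ is a rational contraction for every GIT quotient $\GX(L')$. An \emph{MG quotient of a polarized pair} is defined in the same way, allowing only linearizations of the given ample line bundle.
\end{definition}

\section{Invariant divisors and their valuations}\label{sec:divisors}

In this section we identify the divisors that an MG quotient must contain, and the linearizations whose quotients contain them all.

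\subsection{Horizontal and vertical divisors}\label{ssec:vertical}

An invariant prime divisor $D\subset X$ is \emph{horizontal} if $\ord_D$ vanishes on $K^*$, and \emph{vertical} otherwise. In the second case we write $\ord_D|_{K^*}=m_Dv_D$, where $m_D$ is a positive integer and $v_D$ is a valuation with value group $\Z$. We denote by $\cV$ the set of all the valuations $v_D$.

\begin{lemma}\label{lem:vertical}
Let $L$ be an ample invariant divisor.
\begin{enumerate}[leftmargin=22pt]
\item If $L$ is regular, then the invariant prime divisors $D\not\subset\bB(L)$ are vertical, and $D\mapsto v_D$ maps them bijectively to the valuations of the prime divisors of $\GX(L)$.
\item If $D$ is vertical, then its general point has finite isotropy, and there is $u$ such that $L_u$ is regular and $D\not\subset\bB(L_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of the geometric quotient $X^\sst(L)\to\GX(L)$ are orbits of dimension $r$. Hence invariant prime divisors of the source correspond bijectively to prime divisors of the target. The local ring of such a divisor dominates that of its image, which gives (1).

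Suppose that the general point of $D$ has infinite isotropy. Then a nontrivial one-parameter subgroup $\lambda$ fixes $D$ pointwise, so a semi-invariant function of nonzero $\lambda$-weight has nonzero order along $D$. Choose $u$ with $\langle u,\lambda\rangle\neq0$, and set $a:=\ord_D\chi^u$. If $f\in K^*$ has order $b$, then $\chi^{bu}f^{-a}$ has order zero, which forces $b=0$. Thus $D$ is horizontal. Consequently, if $D$ is vertical and $x\in D$ is general, then $P_L(x)$ has dimension $r$, and a general $u\in P_L(x)$ satisfies (2).
\end{proof}

For $v\in\cV$ we define the \emph{fiber}
\[
\Phi_v:=\sum_{v_D=v}m_DD,\qquad\text{so that}\qquad \dv f=\sum_{v\in\cV}v(f)\Phi_v\quad\text{for every }f\in K^*.
\]
Let $n_v$ be the number of components of $\Phi_v$. By Lemma~\ref{lem:vertical}(1), the number
\begin{equation}\label{eq:delta}
\delta:=\#\{\text{horizontal divisors}\}+\sum_{v\in\cV}(n_v-1)
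\end{equation}
is finite, and every regular linearization has at least $\delta$ unstable divisors.

\begin{definition}
A proper invariant closed subset of $X$ is \emph{thin} if it does not contain the support of any fiber. An effective invariant divisor, possibly zero, is \emph{thin} if its support is. An invariant divisor $L$ is \emph{full} if $\bB(L)$ is thin, and \emph{$H$-movable} if $\bB(L)$ has codimension at least two.
\end{definition}

A \emph{model} is a normal projective variety together with an identification of its function field with $K$. A model $Z$ \emph{carries} $\cV$ if every $v\in\cV$ is the valuation of a prime divisor $E_v\subset Z$. It is \emph{exact} if, in addition, it has no other prime divisors. Any two exact models are isomorphic in codimension one, and we identify their divisors. By Lemma~\ref{lem:vertical} and \ref{G4}, a resolution of $\CX$ is a smooth model carrying $\cV$.

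Given a model $Z$ carrying $\cV$, we pass between divisors on $Z$ and invariant divisors on $X$ by setting
\[
\pi^*\Big(\sum_Ea_EE\Big):=\sum_{v\in\cV}a_{E_v}\Phi_v,\qquad
\pi_*\Big(\sum_Da_DD\Big):=\sum_{v\in\cV}\Big(\min_{v_D=v}\frac{a_D}{m_D}\Big)E_v.
\]
Note that $\pi^*\dv_Zf=\dv_Xf$ for $f\in K^*$. The map $\pi_*$ is not linear in general. However, on a finite-dimensional space of divisors it is piecewise linear and Lipschitz, with values in a finite-dimensional space.

Assume that $\bB(L)\neq X$. Then the coefficients of $L$ along horizontal divisors are nonnegative, and it follows from the definitions that
\begin{equation}\label{eq:decomposition}
L=\pi^*\pi_*L+F,\qquad F\text{ thin},\qquad\cA(L)=\cA(\pi^*\pi_*L).
\end{equation}
In particular $\Supp F\subset\bB(L)$. If $Z$ is exact, then for every divisor $A$ on $Z$ we also have
\begin{equation}\label{eq:sections}
\pi_*(L+\pi^*A)=\pi_*L+A,\qquad \cA(L+\pi^*A)=R(Z,\pi_*L+A).
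\end{equation}

\subsection{Full divisors}

\begin{lemma}\label{lem:full}
Let $Z$ be a model carrying $\cV$, and let $L$ be an invariant divisor on $X$.
\begin{enumerate}[leftmargin=22pt]
\item If $A$ is a movable divisor on $Z$, then $\pi^*A$ is $H$-movable.
\item $L$ is full if and only if $L=M+F$, with $M$ $H$-movable and $F$ thin. In this case one may take $M=\pi^*\pi_*L$.
\item If $L$ is regular, then $\GX(L)$ is exact if and only if $L$ is full. In this case $\pi_*L$ is ample on $\GX(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $v\in\cV$, choose an effective divisor $\dv_Zf+mA$ not containing $E_v$. Its image under $\pi^*$ is effective, and contains neither a horizontal divisor nor a component of $\Phi_v$. Since $\bB(\pi^*A)$ is invariant, it contains no divisors.

(2) We have $\bB(M+F)\subset\bB(M)\cup\Supp F$, which is thin. Conversely, let $L$ be full and $v\in\cV$. Some effective divisor $\dv f+mL$ omits a component of $\Phi_v$. By \eqref{eq:decomposition}, the divisor $\dv f+m\pi^*\pi_*L$ is effective and omits the same component. Being a combination of fibers, it omits all the components of $\Phi_v$ and all horizontal divisors. Hence $\pi^*\pi_*L$ is $H$-movable.

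(3) The equivalence is Lemma~\ref{lem:vertical}(1). By \eqref{eq:decomposition}, the restriction of $L$ to $X^\sst(L)$ is the pullback of $\pi_*L$, which is then ample by \ref{G2}.
\end{proof}

A full divisor may lie on a GIT wall, and a change of linearization may then destroy fullness. The next lemma shows how to leave the wall.

\begin{lemma}\label{lem:perturb}
\leavevmode
\begin{enumerate}[leftmargin=22pt]
\item If $X$ has an ample full divisor, then it has a regular full divisor.
\item Let $L$ be regular and full, and let $M$ be $H$-movable and nef. Then $L_u+M$ is regular and full for every sufficiently small general $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be ample and full, and let $Z$ be a smooth model carrying $\cV$. For $u\in P_L(X)$ and rational $0<\varepsilon\leq1$, the divisors
\[
C(\varepsilon,u):=\varepsilon^{-1}(\pi_*L_{\varepsilon u}-\pi_*L)
\]
form a bounded subset of a finite-dimensional space. Choose $A$ on $Z$ so that all the divisors $A+C(\varepsilon,u)$ are ample. Since $0\in P_L(X)$, we have $\varepsilon u\in P_L(X)$. Thus \eqref{eq:decomposition} applies to $L_{\varepsilon u}$, and gives
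\[
(L+\varepsilon\pi^*A)_{\varepsilon u}=\pi^*\pi_*L+\varepsilon\pi^*\big(A+C(\varepsilon,u)\big)+F,
\]
with $F$ thin. By Lemma~\ref{lem:full} the first two summands are $H$-movable, so this divisor is full. We conclude by fixing $\varepsilon$ so small that $L+\varepsilon\pi^*A$ is ample, and then taking $u$ general.

(2) For small $u$ we have $\bB(L_u+M)\subset\bB(L)\cup\bB(M)$, which is thin. Since $L+M$ is ample, the claim follows from \ref{G1}.
\end{proof}

\section{Existence of MG quotients}\label{sec:existence}

We now prove parts (1) and (2) of Theorem~\ref{thm:intro}, in a more precise form, and compute the Cox ring of an MG quotient.

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
In the situation of Setup~\ref{set:general}, the following are equivalent:
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item there is a geometric GIT quotient $Y$ such that $Y\dashrightarrow Y'$ extracts no divisors for any geometric GIT quotient $Y'$;
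\item $X$ has an ample full divisor;
\item $(f)_\infty+F$ is ample for some $f\in K^*$ and some thin divisor $F$.
\end{enumerate}
These conditions hold if an MG quotient exists. If $X$ is an MDS, then they are also sufficient. In this case the MG quotients are exactly the $\GX(L)$ with $L$ regular and full, and they are MDSs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:vertical}, $\cV$ is the set of valuations of the prime divisors of all geometric quotients. Thus $Y$ satisfies (a) if and only if it is exact. The equivalence of (a) and (b) now follows from Lemmas~\ref{lem:full}(3) and \ref{lem:perturb}(1).

The divisors $(f)_\infty$ and $\dv f+(f)_\infty$ have no common components, so $(f)_\infty$ is $H$-movable. Conversely, let $M$ be $H$-movable. For sufficiently divisible $m$, the linear system defined by $\cA(M)_m$ has no fixed components, so it has two members without common components. Their difference is $\dv f$ for some $f\in K^*$, and $mM\sim(f)_\infty$. Hence (b) and (c) are equivalent by Lemma~\ref{lem:full}(2).

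A birational rational contraction extracts no divisors, so an MG quotient satisfies (a). Finally, let $X$ be an MDS and $L$ be regular and full. Then $Y=\GX(L)$ is an exact model and an MDS. By \eqref{eq:sections}, every GIT quotient $\GX(L')$ equals $\Proj R(Y,\pi_*L')$, hence it is a rational contraction of $Y$.
\end{proof}

\begin{corollary}\label{cor:SQM}
If $X$ is an MDS, then some SQM of $X$ has an MG quotient.
\end{corollary}

\begin{proof}
Each SQM of $X$ is the projective spectrum of the section ring of an invariant divisor, so $H$ acts on it. Fullness depends only on $X$ in codimension one. Choose effective invariant ample divisors $L^1,\dots,L^\rho$ spanning $\NU(X)$. On a smooth model carrying $\cV$, choose an ample divisor $A$ such that $A+\pi_*(\sum t_jL^j)$ is ample for all rational $t_j\in[0,1]$. By \eqref{eq:decomposition} and Lemma~\ref{lem:full}, the divisors $\pi^*A+\sum t_jL^j$ are full and movable. The movable cone of $X$ is the union of the nef cones of finitely many SQMs. Hence, for general $t_j$, this divisor is ample on one of them, and Theorem~\ref{thm:criterion} applies.
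\end{proof}

\subsection{Varieties whose movable divisors are nef}

Since $H$-movable divisors are movable, the next statement contains Theorem~\ref{thm:intro}(1).

\begin{theorem}\label{thm:main}
In the situation of Setup~\ref{set:general}, assume that every $H$-movable divisor is nef. Then:
\begin{itemize}[leftmargin=14pt]
\item an MG quotient $\MX$ of $X$ exists;
\item $\MX$ has finitely many SQMs, and each of them is a geometric quotient of $X$;
\item the natural birational map $\Env(\MX)\dashrightarrow\CX$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: an exact quotient.} Let $L'$ be an effective invariant ample divisor. On a smooth model carrying $\cV$, choose an ample divisor $A$ such that $\pi_*L'+A$ is ample. By Lemma~\ref{lem:full}, the divisor
\[
L'+\pi^*A=\pi^*(\pi_*L'+A)+F
\]
is full. It is ample because $\pi^*A$ is $H$-movable, hence nef. By Lemma~\ref{lem:perturb}(1) there is a regular full divisor $L$. Set $Y:=\GX(L)$. This is a $\Q$-factorial exact model, so its SQMs are precisely the $\Q$-factorial exact models.

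\emph{Step 2: the SQMs of $Y$ are quotients.} Let $Y'$ be one of them. As $P_L(X)$ is bounded, there is an ample divisor $A'$ on $Y'$ such that $\pi_*L_u+A'$ is ample for all $u\in P_L(X)$. The divisor $L_u+\pi^*A'$ is ample, and by \eqref{eq:sections}
\[
\GX(L_u+\pi^*A')=\Proj R(Y',\pi_*L_u+A')=Y'.
\]
For general $u$ this quotient is geometric. By \ref{G3}, $Y$ has finitely many SQMs.

\emph{Step 3: $Y$ is an MG quotient.} By \ref{G3}, it suffices to show that every geometric quotient $Y''$ receives a birational morphism from an SQM of $Y$. Let $A''$ be very ample on $Y''$. Let $M$ be the divisor on $Y$ obtained by pulling $A''$ back to a common resolution and pushing it forward. It is movable, so $\pi^*M$ is $H$-movable and nef.

By Lemma~\ref{lem:perturb}(2), there is a sequence $u_k\to0$ such that $L_{u_k}+k\pi^*M$ is regular and full for every $k\geq1$. By Lemma~\ref{lem:full}(3), its quotient is an SQM of $Y$ on which $M+\frac1k\pi_*L_{u_k}$ is ample. By Step 2, some SQM $Y'$ occurs for infinitely many $k$. Passing to the limit, we see that $M$ is nef on $Y'$.

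Let $p\colon W\to Y'$ and $q\colon W\to Y''$ be a common resolution, and set $E:=p^*M-q^*A''$. This divisor is $p$-exceptional. It is also $q$-exceptional, because $Y'\dashrightarrow Y''$ extracts no divisors. Since $-E$ is $p$-nef and $E$ is $q$-nef, the negativity lemma \cite[Lemma~3.39]{KM} gives $E\geq0$ and $E\leq0$. Thus $p^*M=q^*A''$, so $q$ is constant on the fibers of $p$. Therefore $Y'\dashrightarrow Y''$ is a morphism, and $\MX:=Y$ is an MG quotient.

\emph{Step 4: the envelope.} By Step 3, $\Env(Y)$ maps to every GIT quotient, hence to $\CX$ by \ref{G4}. By Step 2, $\CX$ maps to every SQM of $Y$, hence to $\Env(Y)$. Both morphisms induce the identity of $K$, so they are inverse to each other.
\end{proof}

\begin{remark}
If $X$ is not an MDS and some $H$-movable divisor is not nef, Theorem~\ref{thm:criterion} only characterizes property (a). We do not claim that the maps in (a) then factor through SQMs.
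\end{remark}

\subsection{The Cox ring}\label{ssec:Cox}

Assume that $X$ is an MDS with free class group. Let $\Div^H(X)$ be the group of integral invariant divisors, and set $\Cl^H(X):=\Div^H(X)/\dv K^*$. Every divisor is linearly equivalent to an invariant one, and a function with invariant divisor is semi-invariant. Hence $u\mapsto\dv\chi^u$ gives an exact sequence
\[
0\to\Mo(H)\to\Cl^H(X)\to\Cl(X)\to0.
\]
Let $\Lambda\subset\Div^H(X)$ be generated by the $\dv\chi^u$ and by lifts of a basis of $\Cl(X)$, so that $\Lambda\simeq\Cl^H(X)$. The part of weight $u$ of $\HH^0(X,L)$ is $\chi^u\cA(L_u)_1$. Therefore
\[
\Cox(X)\simeq\bigoplus_{L\in\Lambda}\cA(L)_1.
\]
This grading defines an action of the torus $\Gamma:=\Hom(\Cl^H(X),\C^*)$, an extension of $H$ by the characteristic torus of $X$. Each invariant prime divisor $D$ has an equation $x_D\in\Cox(X)$, unique up to a scalar, which $g\in\Gamma$ multiplies by $g(D)$. Set
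\[
\cQ:=\Div^H(X)/\langle\Phi_v\mid v\in\cV\rangle,\qquad S:=\Hom(\cQ,\C^*)\subset\Gamma.
\]
The group $S$ has dimension $\delta$. Explicitly,
\begin{equation}\label{eq:S}
S=\prod_{D\text{ horizontal}}\C^*\times\prod_{v\in\cV}S_v,\qquad S_v:=\Big\{(t_D)_{v_D=v}\ \Big|\ \prod t_D^{m_D}=1\Big\}.
\end{equation}

\begin{proposition}[cf. {\cite[Theorem~1.2]{HS}}]\label{prop:Cox}
If $\MX$ is an MG quotient of $X$, then $\rho_{\MX}=\rho_X+r-\delta$ and $\Cox(\MX)\simeq\Cox(X)^S$.
\end{proposition}

\begin{proof}
Since $\MX$ is exact, $\pi^*$ identifies its group of Weil divisors with $\langle\Phi_v\mid v\in\cV\rangle$, and its principal divisors with $\dv K^*$. Hence $\Cl(\MX)$ is the kernel of $\Cl^H(X)\to\cQ$, which gives the Picard number. The algebra $\Cox(X)^S$ is the sum of the pieces of degrees $\pi^*A\in\Lambda$. These $A$ form a group of representatives of $\Cl(\MX)$, and $\cA(\pi^*A)_1=\HH^0(\MX,A)$.
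\end{proof}

\section{MG quotients of rational homogeneous varieties}\label{sec:RH}

In this section we prove Theorem~\ref{thm:introRH} by computing the group $S$.

\begin{setup}\label{set:RH}
Let $X$ be a rational homogeneous variety. Write $X=\prod_kX_k$ and $\Aut(X)^\circ=\prod_kG_k$, where $G_k=\Aut(X_k)^\circ$ is simple of adjoint type (cf. \cite{De}). Let $H\subset\Aut(X)^\circ$ be any torus, and fix a maximal torus $T\supset H$.
\end{setup}

Both the nef and the effective cone of $X$ are generated by a basis $L^1,\dots,L^\rho$ of $\Pic(X)$. Set $V_i:=\HH^0(X,L^i)$. This linear system contracts $X$ onto a smooth, linearly nondegenerate variety $Z_i$ of Picard number one. It is homogeneous under one of the groups $G_k$, and we say that $V_i$ \emph{belongs} to $X_k$. Recall that the ideal of $Z_i$ is generated by quadrics, and that $\Cox(X)=\bigotimes_k\Cox(X_k)$ is generated by the $V_i$ (cf. \cite[Sections~3.1 and 3.5]{BK}). In particular, $X$ is an MDS whose movable divisors are nef.

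Choose a basis of $T$-eigenvectors in each $V_i$, and call their elements \emph{coordinates}. Since $L^i$ is not a sum of two nonzero effective classes, the coordinates are equations $x_D$ of distinct invariant prime divisors. The torus $\Gamma$ acts diagonally on them. It consists of all the $\Pic(X)$-graded automorphisms of $\Cox(X)$ that induce an element of $H$.

\subsection{Pseudoreflections and hyperbolic subgroups}

We call an element of $\Gamma$ a \emph{pseudoreflection} if it moves exactly one coordinate. We call a one-parameter subgroup of $\Gamma$ \emph{hyperbolic} if it moves exactly two coordinates, with weights of opposite signs.

\begin{lemma}\label{lem:generators}
The group $S$ is generated by all the pseudoreflections and hyperbolic subgroups of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $S$ is generated by elements that move only one of the equations $x_D$, and by one-parameter subgroups that move only two equations $x_D,x_{D'}$, with weights $m_{D'}$ and $-m_D$. The equations that are moved must be coordinates. Indeed, an element that moves $x_D$ moves some coordinate. Likewise, a subgroup having a positive (resp. negative) weight on $\Cox(X)$ has such a weight on some coordinate.

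Conversely, consider a pseudoreflection or a hyperbolic subgroup of $\Gamma$. Any eigenvector that it moves is divisible by one of the moved coordinates, so it fixes all the other equations $x_D$. It is then enough to show that an element $g\in\Gamma$ with $g(D)=1$ for all but finitely many $D$ lies in $S$. Let $v\in\cV$. By the approximation theorem for valuations, there is $f\in K^*$ with $v(f)=1$ and $w(f)=0$ for the finitely many $w\neq v$ with $g(\Phi_w)\neq1$. Then $g(\Phi_v)=g(\dv f)=1$.
\end{proof}

\begin{lemma}\label{lem:quadric}
Suppose that a nontrivial one-parameter subgroup of $\mathrm{GL}(V_i)$ preserves $Z_i$ and has at most one positive and at most one negative weight, counted with multiplicities. Then $Z_i$ is the whole projective space or a quadric hypersurface. In the second case there are two nonzero weights.
\end{lemma}

\begin{proof}
Choose a basis of eigenvectors $x,y,z_1,\dots,z_m$, where $x$ has nonzero weight, $y$ has weight zero or of the opposite sign, and the $z_j$ have weight zero. A quadratic eigenvector of nonzero weight is divisible by $x$ or by $y$. It cannot lie in the ideal of $Z_i$, which is prime and contains no linear forms. So all the quadrics of this ideal have weight zero, and $x$ can occur in them only through the monomial $xy$. They all vanish at the point $y=z_1=\dots=z_m=0$, where their differentials are multiples of $dy$. Since they generate the ideal and $Z_i$ is smooth, $Z_i$ has codimension at most one. The codimension is zero unless $xy$ has weight zero.
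\end{proof}

We say that a factor $X_k$ is \emph{quadratic} if it is a smooth quadric $Q^n$ with $n\geq3$, or the point-hyperplane flag variety $\P(T_{\P^n})$ with $n\geq2$. After rescaling the coordinates, $\Cox(X_k)$ is then defined by a single relation
\begin{equation}\label{eq:quadratic}
x_1y_1+\dots+x_\ell y_\ell\qquad\text{or}\qquad x_1y_1+\dots+x_\ell y_\ell+z^2,
\end{equation}
with at least three terms. The second form occurs for odd-dimensional quadrics. The \emph{rotations} of $X_k$ are the $\ell$ subgroups $(x_j,y_j)\mapsto(tx_j,t^{-1}y_j)$. In the second case, the \emph{reflection} of $X_k$ is the map $z\mapsto-z$. All the other coordinates of $X$ are left fixed, and we use the same names for the induced automorphisms of $X$.

\begin{proposition}\label{prop:classification}
A pseudoreflection of $\Gamma$ either moves a coordinate of a projective space factor, or is the reflection of a quadratic factor. A hyperbolic subgroup either moves only coordinates of projective space factors, or has as image a rotation of a quadratic factor.
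\end{proposition}

\begin{proof}
Let $X_k$ be a factor with a moved coordinate, lying in $V_i$. The action on $V_i$ is not scalar, so the action on $X_k$ is nontrivial. The simple group $G_k$ acts faithfully on $Z_j$ whenever $V_j$ belongs to $X_k$. Hence every such $V_j$ contains a moved coordinate. We claim that $X_k$ is a projective space or is quadratic.

Consider first a hyperbolic subgroup, so that $\rho_{X_k}\leq2$. If $\rho_{X_k}=1$, then $X_k=Z_i$ and Lemma~\ref{lem:quadric} applies. If $\rho_{X_k}=2$, then each of the two spaces belonging to $X_k$ contains exactly one moved coordinate. By the same lemma, both contractions of $X_k$ are projective spaces. The only connected Dynkin diagram with two nodes giving projective spaces is $\DA_n$, $n\geq2$, with its end nodes. Thus $X_k=\P(T_{\P^n})$.

Consider now a pseudoreflection $g$, so that $X_k=Z_i$. Let $V_i=\C x\oplus V'$ be the decomposition into eigenspaces of $g$. Choose a root $\alpha$ of $G_k$ that is nontrivial on the image of $g$ in $G_k$. A root vector $e_\alpha$ acts on $V_i$ as a nonzero nilpotent operator which changes the eigenvalue of $g$. Hence $e_\alpha V'\subset\C x$ and $e_\alpha x\in V'$. So $e_\alpha$ has rank at most two, and $e_\alpha^2\neq0$ if the rank is two. It follows that $e_\alpha$ has a single nontrivial Jordan block, of size two or three. By the representation theory of $\mathfrak{sl}_2$, the coroot $\alpha^\vee$ has exactly one positive and one negative weight on $V_i$. Lemma~\ref{lem:quadric} completes the proof of the claim.

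Finally, let $X_k$ be quadratic. An element of $\Gamma$ multiplies all the terms of \eqref{eq:quadratic} by the same scalar. If it moves at most two coordinates, this scalar is $1$. Only the reflection and the rotations satisfy this condition.
\end{proof}

\subsection{The Cox ring of the quotient}

\begin{notation}\label{not:RH}
Let $X_\P$ be the product of the projective space factors of $X$, with big torus $T_\P\subset T$, and let $d$ be the number of rays of its fan. Project these rays to the space of cocharacters of $T_\P/(H\cap T_\P)$, and let $d'$ be the number of distinct nonzero rays obtained. For a quadratic factor $X_k$, let $e_k$ be the number of its rotations contained in $H$. We call $X_k$ \emph{active} if $e_k>0$ or if $H$ contains its reflection. Let $X'$ be the product of the factors that are neither projective spaces nor active.
\end{notation}

\begin{theorem}\label{thm:RH}
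In the situation of Setup~\ref{set:RH}, an MG quotient $\MX$ exists, it is an MDS, and $\Env(\MX)\simeq\CX$. We have $\rho_{\MX}=\rho_X+\rk(H)-\delta$ and $\Cox(\MX)\simeq\Cox(X')[t_1,\dots,t_s]$, where
\[
\delta=d-d'+\sum_{X_k\text{ active}}e_k,\qquad s=d'+\sum_{X_k\text{ active}}(\dim X_k+\rho_{X_k}-e_k).
\]
Moreover, $\Cox(\MX)\simeq\Cox(X)$ as $\C$-algebras if and only if $d'=d$ and no factor is active.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:criterion} and \ref{thm:main}. For the formulas we use Proposition~\ref{prop:Cox}. By Lemma~\ref{lem:generators} and Proposition~\ref{prop:classification}, $S$ is the product of a group $S_\P$ acting on $\Cox(X_\P)$, and of a group $S_k$ acting on $\Cox(X_k)$ for each active factor.

Let $\epsilon_1,\dots,\epsilon_d$ be the cocharacters scaling the coordinates of $X_\P$, and let $\nu_1,\dots,\nu_d$ be their images in the cocharacter lattice of $T_\P/(H\cap T_\P)$. Then $\sum a_j\epsilon_j$ lies in $\Gamma$ if and only if $\sum a_j\nu_j=0$. So the identity component of $S_\P$ is generated by the $\epsilon_j$ with $\nu_j=0$, and by the $a\epsilon_i-b\epsilon_j$ with $a,b>0$ and $a\nu_i=b\nu_j$. Hence $\dim S_\P=d-d'$. By \eqref{eq:S}, the invariant monomials of $\Cox(X_\P)$ are the products of those of the form $\prod_{v_D=v}x_D^{m_D}$, and the latter involve disjoint sets of variables. Thus $\Cox(X_\P)^{S_\P}$ is a polynomial ring, of dimension $d'$.

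The group $S_k$ is generated by $e_k$ rotations and possibly the reflection, so it has dimension $e_k$. Its invariants in the polynomial ring on the coordinates of $X_k$ form a polynomial ring: each rotated pair $x_j,y_j$ is replaced by $x_jy_j$, and $z$ is replaced by $z^2$ if the reflection occurs. The invariant relation \eqref{eq:quadratic} eliminates one of these new variables. Hence $\Cox(X_k)^{S_k}$ is a polynomial ring, of dimension $\dim X_k+\rho_{X_k}-e_k$. This proves the formulas.

If $d'=d$ and no factor is active, both Cox rings are isomorphic to $\Cox(X')[t_1,\dots,t_d]$. Otherwise, $\Cox(\MX)$ can be generated by fewer elements than there are coordinates on $X$, since an active factor has $\dim X_k+\rho_{X_k}+1$ coordinates. This is impossible for $\Cox(X)$, because the coordinates form a basis of the cotangent space at the vertex of its spectrum.
\end{proof}

We denote rational homogeneous varieties by their marked Dynkin diagrams, numbered as in Bourbaki.

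\begin{corollary}\label{cor:simple}
Let $G$ be simple of adjoint type, $H\subset G$ a maximal torus, and $P\subsetneq G$ a parabolic subgroup. For $X=G/P$ we have $\Cox(\MX)\simeq\Cox(X)$ and $\rho_{\MX}=\rho_X+\rk(H)$, with exactly the following exceptions, up to isomorphism of marked diagrams:
\[
\begin{array}{c|ccccc}
X&\DA_n(1)&\DA_n(1,n)&\DB_n(1)&\DC_n(1)&\DD_n(1)\\
&n\geq1&n\geq2&n\geq2&n\geq2&n\geq3\\\hline
\MX&\text{point}&\P^{n-1}&\P^{n-1}&\P^{n-1}&\P^{n-2}
\end{array}
\]
\end{corollary}

\begin{proof}
For $\DA_n(1)$ the torus has a dense orbit. For $\DA_n(1,n)$, $\DB_n(1)$ and $\DD_n(1)$, it contains all the rotations, and the reflection if there is one. For $\DC_n(1)=\P^{2n-1}$, the coordinates come in $n$ pairs $x_j,y_j$ of opposite weights, and $S$ consists of the maps $(x_j,y_j)_j\mapsto(t_jx_j,t_j^{-1}y_j)_j$. In these four cases $\Cox(\MX)$ is a polynomial ring on some of the products $x_jy_j$, which all have the same degree. So $\MX$ is a projective space, of dimension $\dim X-n$.

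The only other marked diagrams that give a projective space or a quadratic variety are $\DG_2(1)=Q^5$ and $\DB_3(3)=Q^6$ (cf. \cite{De}). In suitable coordinates, $H$ is then the image of the subtorus $t_1t_2t_3=1$ of the diagonal torus of $\mathrm{SO}_7$, respectively of the subtorus $t_1t_2t_3t_4=1$ for $\mathrm{SO}_8$. Neither contains a rotation, and the first does not contain the reflection $(-1,-1,-1)$. We conclude by Theorem~\ref{thm:RH}.
\end{proof}

\begin{remark}
The only complete flag varieties in the table are $\DA_1(1)$ and $\DA_2(1,2)$. The case $P=B$ thus recovers the main theorem of \cite{BBS}. In Picard number one the table agrees with the list in \cite[Proposition~2.4]{SS}.
\end{remark}

\subsection{Prescribed polarizations}

In most cases an MG quotient can be obtained from any polarization. For the maximal torus of a complete flag variety, compare \cite{Zh}.

\begin{proposition}\label{prop:polarized}
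In the situation of Setup~\ref{set:RH}, if $H$ has a dense orbit on none of the varieties $Z_i$, then every polarized pair $(X,L)$ has an MG quotient. If $\delta=0$, the converse holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:vertical}(2), an MG quotient of a pair is exact. So, by Theorem~\ref{thm:criterion}, the pair has an MG quotient if and only if $L$ is $\Q$-linearly equivalent to a regular full divisor. Fix a regular full divisor $L'$. If each $Z_i$ has a nonconstant invariant rational function $f_i$, then the $H$-movable divisor $(f_i)_\infty$ on $X$ is equivalent to a positive multiple of $L^i$. Hence $L\sim_\Q\varepsilon L'+\sum a_i(f_i)_\infty$ for some $\varepsilon,a_i>0$, and Lemma~\ref{lem:perturb}(2) applies.

Conversely, assume that $\delta=0$ and that every pair has an MG quotient. The only thin divisor is zero, so every full divisor is $\pi^*A$, for a movable divisor $A$ on $\MX$. The movable cone of the MDS $\MX$ is generated by finitely many movable divisors $A_j$. The classes of the $\pi^*A_j$ generate a closed subcone of the nef cone containing all ample classes, hence the whole nef cone. So each $L^i$ is proportional to some $\pi^*A_j$. As in the proof of Theorem~\ref{thm:criterion}, a positive multiple of $L^i$ is then equivalent to $(f)_\infty$ with $f\in K^*$. This $f$ is a nonconstant invariant rational function on $Z_i$.
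\end{proof}

\section{Toric and Fano varieties}\label{sec:toric}

\subsection{Toric varieties}

Together with Theorem~\ref{thm:main}, the following statement proves Theorem~\ref{thm:intro}(3). We refer to \cite[Sections~6.3 and 6.4]{CLS} for toric intersection theory.

\begin{proposition}\label{prop:toric}
Let $X$ be a $\Q$-factorial projective toric variety, with big torus $T$, having a movable divisor that is not nef. Then there is a subtorus $H\subset T$ of codimension two for which $X$ has no MG quotient.
\end{proposition}

\begin{proof}
Let $D_j$ be the boundary divisors, with primitive ray generators $\nu_j$ in the cocharacter lattice $\No(T)$. Choose a movable divisor $M$ and an invariant curve $C$ with $M\cdot C<0$. Set $c_j:=D_j\cdot C$, $I:=\{i\mid c_i>0\}$ and $J:=\{j\mid c_j<0\}$. Then $\sum c_j\nu_j=0$, and up to a scalar this is the only relation among the vectors indexed by $I\cup J$. We have $I\neq\emptyset$ because $X$ is projective. For every $j$, $M$ is $\Q$-linearly equivalent to an effective boundary divisor not containing $D_j$. Hence $|J|\geq2$.

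Thus there is a linear map $p_0\colon\No(T)_\Q\to\Q^2$ such that $p_0(\nu_{j_1}),p_0(\nu_{j_2})$ are independent for some $j_1,j_2\in J$, and such that the vectors
\[
\eta_i(p):=c_ip(\nu_i)-\sum_{j\in J}\frac{|c_j|}{|I|}\,p(\nu_j),\qquad i\in I,
\]
vanish for $p=p_0$. Take a general rational map $p$ close to $p_0$, so that the images of all the rays of the fan are nonzero and pairwise distinct. The vectors $\eta_i(p)$ are small and add up to zero. Writing them in the basis $p(\nu_{j_1}),p(\nu_{j_2})$, we obtain numbers $t_{ij}>0$ with
\[
c_ip(\nu_i)=\sum_{j\in J}t_{ij}\,p(\nu_j)\quad(i\in I),\qquad\sum_{i\in I}t_{ij}=|c_j|\quad(j\in J).
\]
Therefore every convex, positively homogeneous function $\varphi$ on $\Q^2$ satisfies
\begin{equation}\label{eq:convex}
\sum_{j\in I\cup J}c_j\,\varphi(p(\nu_j))\leq0.
\end{equation}

Let $H$ be the subtorus with cocharacter lattice $\No(T)\cap\ker p$, so that $K=\C(T/H)$. The $H$-invariant prime divisors meeting $T$ correspond bijectively to the prime divisors of $T/H$, while $D_j$ induces on $K$ the monomial valuation of $p(\nu_j)$. By the choice of $p$ we have $\delta=0$, so the only thin divisor is zero.

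Now write $f\in K^*$ as $g_1/g_2$, with $g_1,g_2$ coprime Laurent polynomials on $T/H$. Set $\varphi(w):=\max_m(-\langle m,w\rangle)$, where $m$ runs over the exponents occurring in $g_1$ or $g_2$. Then
\[
(f)_\infty=\dv g_2-\min(\dv g_1,\dv g_2)=\dv g_2+\sum_j\varphi(p(\nu_j))D_j.
\]
By \eqref{eq:convex} we get $(f)_\infty\cdot C\leq0$. Hence condition (c) of Theorem~\ref{thm:criterion} fails.
\end{proof}

\subsection{Fano manifolds}

\begin{proposition}\label{prop:Fano}
A faithful torus action on a Fano manifold $X$ has an MG quotient if $\dim X\leq3$, or if all its isotropy groups are connected. For every $n\geq4$ there is a Fano $n$-fold of Picard number two with a torus action having no MG quotient.
\end{proposition}

\begin{proof}
A Fano manifold of dimension at most three has no small extremal contractions (cf. \cite{Mo}). Hence its movable divisors are nef, and Theorem~\ref{thm:main} applies.

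Assume that the isotropy groups are connected, and consider $-K_X$ with its natural linearization. Since $X$ is an MDS by \cite[Corollary~1.3.2]{BCHM}, it suffices to show that this linearization is full. Let $x$ be a general point of $X$ or of a vertical divisor; we prove that it is semistable. By Lemma~\ref{lem:vertical}, its polytope has dimension $r$. So the Hilbert--Mumford criterion needs to be checked only on the primitive cocharacters $\lambda$ defining the facets. For these, $y:=\lim_{t\to0}\lambda(t)x$ has one-dimensional isotropy group, which must be $\lambda(\C^*)$. We have to show that the sum of the weights of $\lambda$ on $T_yX$ is nonnegative.

If some weight had absolute value $a\geq2$, there would be points arbitrarily close to $y$ fixed by the $a$-th roots of unity in $\lambda(\C^*)$, but not by $\lambda(\C^*)$. The isotropy groups of points near $y$ are contained in that of $y$, so these points would have finite nontrivial isotropy. Thus all the weights lie in $\{0,\pm1\}$. By the generality of $x$, the Bia\l ynicki-Birula cell containing it has codimension at most one, so at most one weight is negative (cf. \cite{BB}). At least one weight is positive, since $x\neq y$. Hence the sum is nonnegative.

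Finally, let $X$ be the Grothendieck projectivization of $\cO\oplus\cO(1)^{\oplus2}$ over $\P^{n-2}$. Its nef cone is generated by the tautological class $\xi$ and the hyperplane class $h$. The divisor $-K_X=3\xi+(n-3)h$ is ample for $n\geq4$, and $\xi-h$ is movable but not nef. We conclude by Proposition~\ref{prop:toric}.
\end{proof}

\section{Reductive groups}\label{sec:reductive}

A reductive group action need not have any geometric GIT quotient, as $\mathrm{SL}_2$ acting on binary quartics shows. Apart from this, Theorem~\ref{thm:main} remains true on Mori dream spaces. The statement below applies to every rational homogeneous variety and, in contrast with \cite{ST}, makes no assumption on the codimension of the unstable locus.

\begin{theorem}\label{thm:reductive}
Let $X$ be an MDS whose movable divisors are nef. Let $H$ be a connected reductive group acting on $X$, with at least one nonempty GIT quotient. Then there is a GIT quotient $Y$ which is an MDS, such that every GIT quotient is a rational contraction of $Y$ and every SQM of $Y$ is a GIT quotient. Moreover, $\Env(Y)$ is the limit quotient of $X$.
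\end{theorem}

\begin{proof}
The GIT quotients are again the varieties $\Proj\cA(L)$, for effective invariant ample divisors $L$; fix one such $L$. The definitions of $\cV$, $\Phi_v$, $\pi^*$ and $\pi_*$ make sense as before, and formula \eqref{eq:sections} and Lemma~\ref{lem:full}(1) hold with the same proofs. Note that $\Phi_v$ is a finite sum, being supported on $\dv f$ whenever $v(f)\neq0$.

We first find a smooth model carrying $\cV$. The transcendence degree of $\C(D)$ over the residue field of $v_D$ is at most that of $\C(X)$ over $K$. Hence the residue field of $v_D$ has transcendence degree $\operatorname{trdeg}K-1$, and $v_D$ is the valuation of a prime divisor on some model (cf. \cite[Lemma~2.45]{KM}). Given any model $Z_0$, the map $X\dashrightarrow Z_0$ is a flat morphism on a dense open set. A vertical divisor meeting this set dominates a prime divisor of $Z_0$. So all but finitely many $v\in\cV$ appear on $Z_0$, and a suitable smooth model $Z$ over $Z_0$ carries $\cV$.

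Choose an ample divisor $A$ on $Z$ such that $B:=\pi_*L+A$ is ample, and let $b_v$ be the coefficient of $E_v$ in $B$. Then $L':=L+\pi^*A$ is ample, and
\[
\cA(L')_m=\{f\in K\mid v(f)+mb_v\geq0\text{ for all }v\in\cV\}\supset\HH^0(Z,mB).
\]
Hence the GIT quotient $Y_0:=\Proj\cA(L')$ is a model. We claim that it is exact. For $m>0$ and $0\neq s\in\cA(L')_m$, the affine chart of $Y_0$ defined by $s$ has coordinate ring
\[
R_s=\bigcap_{v(s)+mb_v=0}\cO_v,
\]
where $\cO_v\subset K$ is the valuation ring of $v$. A defining family of a Krull domain contains its localizations at all primes of height one \cite[Theorem~12.3]{Ma}. So the valuation of every prime divisor of $Y_0$ lies in $\cV$. Conversely, given $v\in\cV$, take $m$ sufficiently divisible and $s\in\HH^0(Z,mB)$ not vanishing along $E_v$. Let $Z_s\subset Z$ be the affine open set where $s\neq0$. Then $\cO(Z_s)\subset R_s\subset\cO_v$. Since $\cO_v$ is a localization of the first ring, it is a localization of $R_s$. This proves the claim.

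The Cox ring of $Y_0$ is finitely generated. Hence $Y_0$ is isomorphic in codimension one to an MDS $Y$, given by any full-dimensional chamber of its movable cone (cf. \cite[Section~3.3]{ADHL}). This $Y$ is exact. By \eqref{eq:sections}, every GIT quotient is the projective spectrum of a section ring on $Y$, hence a rational contraction of $Y$. If $Y'$ is an SQM of $Y$, possibly $Y$ itself, and $A'$ is sufficiently ample on $Y'$, then $L+\pi^*A'$ is ample and its quotient is $\Proj R(Y',\pi_*L+A')=Y'$. The last assertion follows as in Step 4 of the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
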